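\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\newcommand{\Af}{\mathbb A_{\mathrm{fin}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathfrak H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\kcan}{k_{\mathrm{can}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
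\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title[Modular varieties of tube type]{A direct proof of the Horinaga--Maeda theorem on modular varieties of tube type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horinaga and Maeda found degrees in which all arithmetic quotients of the Siegel, Hermitian, and quaternionic half spaces are of general type or have positive geometric genus. We prove their theorem, with the same bounds, without Arthur's multiplicity formula, toroidal compactifications, or a computer search. In the symplectic case we sum a cusp form of level one over self-dual lattices and read off a Fourier coefficient of minimal determinant. In the other two cases we write down one Fourier series and check its modularity on $\SL_2$.
\end{abstract}
\maketitle

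\section{Introduction}

The moduli space of principally polarized abelian varieties of dimension $g\geq7$ is of general type by the work of Tai, Freitag, and Mumford \cite{Tai82,Fre,Mum}, and Tai \cite{Tai95} treated all polarizations for $g\geq16$. Horinaga and Maeda \cite{HM} recently obtained results of this kind for all arithmetic subgroups in three families of tube domains. Their proof rests on the endoscopic classification of automorphic representations. Here we prove their main theorem by direct arguments with Fourier series.

\subsection{Kodaira dimension}

Throughout, $A$ is one of the following algebras with its standard involution: the field $\Q$, an imaginary quadratic field $E$ of discriminant $-D$, or a definite rational quaternion algebra $B$. Denote the conjugate transpose by $x^*$, and put $J_n=\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$. The equation $g^*J_ng=J_n$ in $\GL_{2n}(A)$ defines a group over $\Q$, whose identity component we call $H=H_n$. Its real points form $\Sp_{2n}(\R)$, $\mathrm U(n,n)$, or $\mathrm{SO}^*(4n)$, and the canonical weight $\kcan$ of its symmetric domain $\HH$ is $n+1$, $2n$, or $2n-1$, respectively. The invariants $\kappa$ and $p_g$ of $X_\Gamma=\Gamma\backslash\HH$ are those of any smooth projective model. Set
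\[
c_E=8\ \ (D=3),\qquad c_E=6\ \ (D=4,7),\qquad c_E=4\ \ (D=8,11,15,20,23),
\]
and $c_E=2$ for all other $D$.

\begin{thm}[{\cite[Theorem 1.1]{HM}}; Corollary~\ref{cor:main}]\label{thm:main}
Let $\Gamma\subset H(\Q)$ be any arithmetic subgroup.
\begin{enumerate}
\item Let $A=\Q$. If $n=12$, then $X_\Gamma$ is of general type. If $n=11,15,17$, then $p_g(X_\Gamma)\geq1$.
\item Let $A=E$. If $n\geq13$ is odd or $n>c_E$ is even, then $X_\Gamma$ is of general type. If $n=11$ or $n=c_E$, then $p_g(X_\Gamma)\geq1$.
\item Let $A=B$. If $n\geq7$, then $X_\Gamma$ is of general type. If $n=6$, then $p_g(X_\Gamma)\geq1$.
\end{enumerate}
In particular, $\kappa(X_\Gamma)\geq0$ in all these cases.
\end{thm}

As in \cite{HM}, we deduce the theorem from the existence of a cusp form of weight at most $\kcan$. In that paper pluricanonical forms are extended by means of toroidal compactifications with canonical singularities, supplied by a different theorem for each family \cite{Tai82,HMu,HM}. We work on an arbitrary smooth model and use Schmid's nilpotent orbit theorem \cite{Sch}, with one estimate of ages for all three families. We borrow two ideas from \cite[Propositions 4.1 and 4.5]{HM}: passing to the semisimple part of an element at the boundary, and using Galois conjugation to exclude eigenvalues close to $1$. The separate results of \cite{HM} on sharp bounds for canonical singularities and on orthogonal groups are not needed and are not reproved.

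\subsection{Construction of cusp forms}

\begin{thm}\label{thm:forms}
If $(A,n,\ell)$ appears in Table~\ref{tab}, then $S_\ell(\Gamma)\neq0$ for all arithmetic subgroups $\Gamma\subset H(\Q)$.
\end{thm}

\begin{table}[ht]
\caption{The cusp forms used in the proof}\label{tab}
\centering
$\begin{array}{c|l|c}
A&\text{degree }n&\text{weight }\ell\\ \hline
\Q&n=12&12\\
&n=11,15,17&n+1\\ \hline
E&n\geq3\text{ odd}&n+11\\
&n\geq2\text{ even}&n+c_E\\ \hline
B&n\geq2&n+5
\end{array}$
\end{table}

In \cite{HM} the forms are obtained from multiplicity formulas, the structure of local Arthur packets and of the residual spectrum, the lifts of Ikeda \cite{Ike01} and Yamana \cite{Yam10}, and a study of the components of an adelic quotient. Of these we keep only Ikeda's lift of level one.

For $A=\Q$ the main point is Proposition~\ref{prop:trace}, an elementary passage from $\Sp_{2n}(\Z)$ to an arbitrary $\Gamma$. In odd genus it gives $\dim S_k(\Gamma)\geq\dim S_k(\Sp_{2n}(\Z))$ for every weight $k$. The operator involved is familiar in genus two as paramodular level raising \cite{RS}. The forms of level one are the form of Borcherds, Freitag, and Weissauer \cite{BFW} and three Miyawaki lifts \cite{Ike06}, whose nonvanishing we see from one coefficient.

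For $A=E,B$ we construct lifts of the kind found in \cite{Ike08,Yam10} directly for the given group. The method, which is to form a series of Jacquet integrals and examine its Fourier--Jacobi coefficients, is due to Ikeda and Yamana \cite{IY}; see \cite{Yam20,Tak} for Hermitian lifts of higher level. We need only a version in which no irreducibility or multiplicity is asserted, and we prove that version in full. Cuspidality is visible from the series, and nonvanishing again follows from one coefficient.

For $A=E$ and even $n$ the input is a newform without self twist. Its existence is proved in \cite[Theorem A.1]{HM} with a computation over all $D<10^6$. The appendix proves the case we need by comparing a theta series with Eisenstein series.

\section*{Notation and conventions}

We write $e(x)=\exp(2\pi\sqrt{-1}x)$, and $\mathcal E_k$ for the elliptic Eisenstein series of level one and weight $k$ with constant term $1$. The Fourier coefficients of a form $F$ are denoted by $a_F(\cdot)$.

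Let $V=V_n$ be the $\Q$-space of matrices $x=x^*$ in $\Mat_n(A)$. It carries the pairing $\langle T,x\rangle=\operatorname{Re}\tr(Tx)$, where $\operatorname{Re}a=(a+\bar a)/2$, and the polynomial $\det$, which is the Moore determinant if $A=B$. Put $\Nm(a)=\det(a^*a)$, so that $\det(a^*Ta)=\Nm(a)\det T$. The elements
\[
\mm(a)=\begin{pmatrix}a&0\\0&a^{*-1}\end{pmatrix},\qquad
\nn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\qquad(a\in\GL_n(A),\ x\in V)
\]
generate the Siegel parabolic subgroup $P$. We realize $\HH$ as $\{z\in V(\C)\mid\operatorname{Im}z>0\}$.

Weights are normalized as in \cite{HM}. Thus for $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ the factor of automorphy $\JJ_k(g,z)$ is the $k$th power of the reduced norm of $cz+d$ over the center of $A$. If $A=E$, then $k$ is even and this power is multiplied by $\det(g)^{-k/2}$. A constant volume form $\omega$ on $V(\C)$ transforms by $\JJ_{\kcan}^{-1}$. We write $F|g=\JJ_k(g,z)^{-1}F(gz)$, and $S_k(\Gamma)$ for the space of cusp forms.

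\section{Induced representations and Fourier--Jacobi coefficients}\label{sec:local}

In this section $A=E$ or $B$. Put
\[
\delta=\tfrac12\dim_\Q A,\qquad\rho=1+\delta(n-1).
\]
The map $x\mapsto axa^*$ on $V$ has determinant $\Nm(a)^\rho$. Let $\chi_E$ be the quadratic character of $E$, and put $\epsilon=\chi_E^{n-1}$ for $A=E$ and $\epsilon=1$ for $A=B$. Let $\psi$ be the character of $\Af/\widehat\Z$ with $\psi(x)=e(-x)$ for $x\in\Q$. Fix a maximal order $\OO\subset A$, and give integral points volume one. We call a prime \emph{good} if it is odd and unramified in $A$.

\subsection{Jacquet integrals}

Fix a prime $p$ and an unramified character $\lambda$ of $\Q_p^\times$. Let $I_n(\lambda)$ be the space of smooth functions on $H(\Q_p)$ with
\[
f(\mm(a)\nn(x)g)=\lambda(\Nm a)\,|\Nm a|^{\rho/2}f(g).
\]
The group acts by right translation. For good $p$, let $f^0$ be the function that equals $1$ on $K_p^0=H(\Q_p)\cap\GL_{2n}(\OO_p)$. The following lemma goes back to Karel \cite{Kar}.

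\begin{lem}\label{lem:jacquet}
Let $f\in I_n(\lambda)$ and let $T\in V(\Q_p)$ be invertible.
\begin{enumerate}
\item The integral $\int_\Lambda f(J_n\nn(x))\psi(-\langle T,x\rangle)\,dx$ has the same value $W_T(f)$ for all sufficiently large lattices $\Lambda\subset V(\Q_p)$, and
\begin{equation}\label{eq:P}
W_T(\nn(x)f)=\psi(\langle T,x\rangle)W_T(f),\qquad
W_T(\mm(a)f)=\lambda(\Nm a)^{-1}|\Nm a|^{\rho/2}W_{a^*Ta}(f).
\end{equation}
The function $T\mapsto W_T(f)$ is locally constant and vanishes outside a lattice.
\item If $\lambda$ is unitary, then $|W_T(f)|\leq C_f\,|p\det T|^{-\dim V}$. For almost all $p$ one can take $C_{f^0}=1$.
\item If $\lambda$ is unitary and $f\neq0$, then $W_T(f)\neq0$ for some $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $W_T^\Lambda$ for the integral and put $\phi(x)=f(J_n\nn(x))$. Choose $c\geq1$ such that $\mm(U)$ fixes $f$, where $U=1+p^c\Mat_n(\OO_p)$. Then $\phi(axa^*)=\phi(x)$ for $a\in U$. Suppose that the dual lattice of $\Lambda$ satisfies
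\begin{equation}\label{eq:large}
T^{-1}\Lambda^\vee\subset4p^c\Mat_n(\OO_p).
\end{equation}
For $Y\in\Lambda^\vee$ the binomial series $a=(1+T^{-1}Y)^{1/2}$ lies in $U$, and $a^*Ta=Ta^2=T+Y$. Hence $W_{T+Y}^{\Lambda'}=W_T^{\Lambda'}$ for every $U$-stable lattice $\Lambda'\supset\Lambda$. Averaging over $Y$ gives $W_T^\Lambda=W_T^{\Lambda'}$, which proves the first assertion. A change of variables gives \eqref{eq:P}. The last assertion follows from \eqref{eq:P} because $f$ is smooth.

(2) Write $J_n\nn(x)=\nn(y)\mm(a)k$ with $k$ in a fixed compact set. The lower left block of $k$ is $-a^*$. So $|\Nm a|$ and $\phi$ are bounded, and $|\phi|\leq1$ if $f=f^0$. Since $\det(T)T^{-1}$ is a polynomial in $T$ with rational coefficients, and $T$ may be confined to a lattice, \eqref{eq:large} holds for $\Lambda=(p^j\det T)^{-1}V(\Z_p)$ with $j$ independent of $T$. For $f=f^0$ and almost all $p$ we can take $j=1$. Now bound the integral trivially.

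(3) The big cell is dense, so $\phi\neq0$. The $L^2$ norm of $\phi$ is the norm of $f$ in the unitary induced representation, so it is finite. By (1), the Fourier transform of $\phi$ equals $W_T(f)$ almost everywhere, and Plancherel's theorem applies.
\end{proof}

\subsection{Reduction to $\SL_2$}

Let $n\geq2$. Embed $H_{n-1}\times\SL_2$ in $H_n$ with $\SL_2$ acting on the last pair of coordinates, so that $J_n=J_{n-1}J_1$. Write $[x',y,b]=\left(\begin{smallmatrix}x'&y\\y^*&b\end{smallmatrix}\right)\in V_n$, with $x'\in V_{n-1}$. For invertible $S\in V_{n-1}(\Q_p)$ and $\xi,y\in A_p^{n-1}$, put $S[\xi]=\xi^*S\xi$ and $(\xi,y)=2\operatorname{Re}(\xi^*Sy)$. With $a_\xi=\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$, the matrix $T(S,\xi,t)=a_\xi^*\diag(S,t)a_\xi$ has determinant $t\det S$ and satisfies
\begin{equation}\label{eq:pair}
\langle T(S,\xi,t),[x',y,b]\rangle=\langle S,x'\rangle+(\xi,y)+(t+S[\xi])b.
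\end{equation}

The quadratic form $S[\xi]$ has dimension $2(\rho-1)$ and discriminant character $\epsilon$. Its Weil representation $\Omega$ of $\SL_2(\Q_p)$ on the Schwartz space $\mathcal S(A_p^{n-1})$ is given by \cite{Wei}
\begin{gather*}
\Omega\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\varphi(\xi)=\psi(bS[\xi])\varphi(\xi),\qquad
\Omega\left(\begin{smallmatrix}u&0\\0&u^{-1}\end{smallmatrix}\right)\varphi(\xi)=\epsilon(u)|u|^{\rho-1}\varphi(u\xi),\\
\Omega(J_1)^{-1}\varphi(\xi)=c_S^{-1}\int\varphi(y)\psi(-(\xi,y))\,dy,
\end{gather*}
with a constant $c_S\neq0$. If $p$ is good and $S$ is unimodular, then $c_S=1$ and $\SL_2(\Z_p)$ fixes the characteristic function $\varphi^0$ of $\OO_p^{n-1}$.

Let $I^\circ$ be the space of smooth functions on $\SL_2(\Q_p)$ that transform on the left by the character
$\chi\left(\begin{smallmatrix}u&*\\0&u^{-1}\end{smallmatrix}\right)=\epsilon(u)\lambda(u)^2|u|$.
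For $v\in I^\circ$ and $t\neq0$, put $w_t(v)=\int v\bigl(J_1\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\bigr)\psi(-tb)\,db$, integrating over a large lattice as before. For good $p$, let $v^0\in I^\circ$ equal $1$ on $\SL_2(\Z_p)$.

\begin{lem}\label{lem:FJ}
There is an $\SL_2(\Q_p)$-equivariant linear map $\beta_S:I_n(\lambda)\to I^\circ\otimes\mathcal S(A_p^{n-1})$ such that, if $\beta_Sf=\sum_iv_i\otimes\varphi_i$, then
\begin{equation}\label{eq:FJ}
W_{T(S,\xi,t)}(f)=\sum_iw_t(v_i)\varphi_i(\xi)\qquad(\xi\in A_p^{n-1},\ t\in\Q_p^\times).
\end{equation}
If $p$ is good and $S$ is unimodular, then $\beta_Sf^0=W_S(f^0|_{H_{n-1}})\,v^0\otimes\varphi^0$.
\end{lem}

\begin{proof}
Restriction to $H_{n-1}$ maps $I_n(\lambda)$ to $I_{n-1}(\lambda|\cdot|^{\delta/2})$. We may therefore define
\[
\Phi(f)=W_S(f|_{H_{n-1}}),\qquad Rf(\xi)=\Phi(\mm(a_\xi)f).
\]
The element $J_{n-1}$ conjugates $\nn[0,y,b]$ to a unipotent element of $P$. Hence $\Phi(\nn[x',y,b]f)=\psi(\langle S,x'\rangle)\Phi(f)$. Moving $\mm(a_\xi)$ past $\nn[0,y,b]$ and past the torus of $\SL_2$, we get
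\begin{align*}
R(\nn[0,y,b]f)(\xi)&=\psi\bigl((\xi,y)+bS[\xi]\bigr)Rf(\xi),\\
R\bigl(\left(\begin{smallmatrix}u&0\\0&u^{-1}\end{smallmatrix}\right)f\bigr)(\xi)&=\lambda(u)^2|u|^\rho Rf(u\xi).
\end{align*}
Since $f$ is smooth, $Rf$ is locally constant, and the first formula shows that it has compact support. The two formulas also give $R(\sigma f)=\chi(\sigma)\Omega(\sigma)Rf$ for upper triangular $\sigma\in\SL_2(\Q_p)$. Define
\[
(\beta_Sf)(\sigma)=c_S\,\Omega(\sigma)^{-1}R(\sigma f)\qquad(\sigma\in\SL_2(\Q_p)).
\]
This function is locally constant and transforms on the left by $\chi$. As $\mathbb P^1(\Q_p)$ is compact, it lies in $I^\circ\otimes\mathcal S(A_p^{n-1})$. Equivariance is immediate from the definition.

Put $\sigma_b=J_1\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Since $J_1\nn[0,y,0]J_1^{-1}=\mm(a_y)$, we have
\[
J_n\nn[x',y,b]=J_{n-1}\nn[x',0,0]\,\mm(a_y)\,\sigma_b.
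\]
Compute $W_T(f)$ over a product of large lattices, chosen first for $b$, then for $y$, and then for $x'$. By \eqref{eq:pair},
\begin{align*}
W_{T(S,\xi,t)}(f)&=\iint R(\sigma_bf)(y)\,\psi\bigl(-(\xi,y)-(t+S[\xi])b\bigr)\,dy\,db\\
&=\int(\beta_Sf)(\sigma_b)(\xi)\,\psi(-tb)\,db.
\end{align*}
This is \eqref{eq:FJ}. Finally, let $p$ be good and $S$ unimodular. Then $Rf^0$ equals $\Phi(f^0)$ on $\OO_p^{n-1}$, and it vanishes elsewhere by the first formula for $R$. This gives the last assertion.
\end{proof}

Let $p$ be good and put $\alpha=\epsilon(p)\lambda(p)^2$. For nonzero $t\in\Z_p$, summing over the valuation of $b$ gives $w_t(v^0)=(1-\alpha/p)\sum_{i=0}^{\val t}\alpha^i$. By the lemma and induction on $n$,
\begin{equation}\label{eq:unram}
W_{\diag(1,\dots,1,t)}(f^0)=b_p\sum_{i=0}^{\val t}\alpha^i,\qquad
b_p=\prod_{i=0}^{n-1}\bigl(1\pm\lambda(p)^2p^{-1-\delta i}\bigr),
\end{equation}
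for certain signs. In particular $|b_p|\geq2^{-n}$ if $\lambda$ is unitary. Every unimodular $T$ is equivalent to $1_n$ under $\GL_n(\OO_p)$, so $W_T(f^0)=b_p$ for such $T$.

\section{Construction of cusp forms}

\subsection{Sums over self-dual lattices}

Let $A=\Q$. We view a half-integral matrix $T$ as an integral quadratic form, or as the even lattice with Gram matrix $2T$.

\begin{prop}\label{prop:trace}
Let $0\neq F\in S_k(\Sp_{2n}(\Z))$, and let $T$ have minimal determinant subject to $a_F(T)\neq0$. Suppose that for every prime $p$ the quadratic form $T$ vanishes on a subspace of $\mathbb F_p^n$ of dimension $\lfloor n/2\rfloor$. Then $S_k(\Gamma)\neq0$ for every arithmetic subgroup $\Gamma\subset\Sp_{2n}(\Q)$.

For odd $n$ the hypothesis on $T$ always holds, and $\dim S_k(\Gamma)\geq\dim S_k(\Sp_{2n}(\Z))$.
\end{prop}

\begin{proof}
Let $L$ be maximal among the $\Gamma$-stable lattices with $L\subset L^\vee$. The exponent of $L^\vee/L$ is squarefree, for if it were $p^2m$, then $L+pmL^\vee$ would be a larger such lattice. Let $2j$ be the $p$-rank of $L^\vee/L$. If $2j>n$, replace $L$ by $L^\vee\cap p^{-1}L$ and multiply the symplectic form by $p$. This changes $j$ to $n-j$ and has no effect at other primes. Conjugating $\Gamma$ by a rational similitude of positive multiplier does not change $\dim S_k(\Gamma)$. So we may assume that $\Gamma$ preserves
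\[
L=\Z^n\oplus d_1\Z\oplus\dots\oplus d_n\Z,
\]
where all $d_i$ divide a squarefree integer $d$, and $d_i=1$ for $i>n/2$.

The map $\SL_n(\Z)\to\prod_{p\mid d}\SL_n(\mathbb F_p)$ is surjective. After replacing $T$ by a properly equivalent form, we therefore have
\begin{equation}\label{eq:block}
T_{ii},\ 2T_{ij}\in d\Z\qquad(i,j\leq n/2).
\end{equation}
For a self-dual lattice $M$, choose $g\in\Sp_{2n}(\Q)$ with $gM=\Z^{2n}$ and put $F_M=F|g$. This does not depend on $g$. The finite sum
\[
F^L=\sum_{L\subset M=M^\vee}F_M
\]
lies in $S_k(\Gamma)$, because $\Gamma$ permutes its terms.

We compute the coefficient of each term at $T$. Since $\Sp_{2n}(\Q)=\Sp_{2n}(\Z)P(\Q)$, we can take $g=\mm(a)\nn(b)$. The coefficient is then
\[
\det(a)^k\,e(\tr Tb)\,a_F(a^{*-1}Ta^{-1}).
\]
As $gL\subset\Z^{2n}$, the matrix $a$ is integral. If $|\det a|>1$, the coefficient vanishes by the minimality of $T$. Otherwise we may take $a=1$, and then $b_{ij}d_j\in\Z$ for all $i,j$. Since $b$ is symmetric, $b_{ij}$ is an integer unless $i,j\leq n/2$. Thus $\tr Tb\in\Z$ by \eqref{eq:block}, and the coefficient is $a_F(T)$. This case occurs for $M=\Z^{2n}$. Hence $a_{F^L}(T)$ is a positive multiple of $a_F(T)$, and $F^L\neq0$.

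A quadratic form in at least three variables over $\mathbb F_p$ has a nontrivial zero. By induction, a form in $n$ variables vanishes on a subspace of dimension $\lfloor(n-1)/2\rfloor$. So for odd $n$ the hypothesis holds for every $F\neq0$, and the linear map $F\mapsto F^L$ is injective.
\end{proof}

\subsection{Siegel cusp forms of level one}

We use Ikeda's lift \cite{Ike01} in the form given by Kohnen \cite[Theorem 1]{Koh}, and only when the genus equals the weight. Let $\sum c(m)e(m\tau)$ be a cusp form in the Kohnen plus space of weight $k+\frac12$. Then there is a cusp form $G_{2k}$ of level one, genus $2k$, and weight $2k$ with
\begin{equation}\label{eq:kohnen}
a_{G_{2k}}(T)=\sum_{a\mid\mathfrak f_T}a^{k-1}\phi(a;T)\,c\bigl(\det(2T)/a^2\bigr).
\end{equation}
Here $\mathfrak f_T$ is the conductor of the discriminant $(-1)^k\det(2T)$, the $\phi(a;T)$ are integers, and $\phi(1;T)=1$.

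For $k=6,8$ we take the Rankin--Cohen bracket of $\mathcal E_{k-2}(4\tau)$ and $\sum_xe(x^2\tau)$, as in \cite{KZ}:
\[
c(m)=\frac1{2(k-2)}\sum_{m=x^2+4j}\bigl((k-2)x^2-2j\bigr)a_{\mathcal E_{k-2}}(j).
\]
For $k=9$ we take the form attached to the Jacobi form $\phi_{10,1}$ \cite[Sections 3 and 5]{EZ}. In all three cases the $c(m)$ are integers, and
\[
c(8)=-240,\ 3696,\ 36\qquad\text{for }k=6,\ 8,\ 9.
\]
For $k=6$ we also have $c(4)=-56$. Let $\mathsf D_n\subset\Z^n$ be the lattice of vectors of even norm, and let $e_1,\dots,e_n$ be the standard basis of $\Z^n$.

\begin{proof}[Proof of Theorem~\ref{thm:forms} for $A=\Q$]
Let $n=11,15,17$. The coefficient $F(z)$ of $e(\tau)$ in $G_{n+1}(\diag(z,\tau))$ lies in $S_{n+1}(\Sp_{2n}(\Z))$. Its coefficient at $\mathsf D_n$ is a sum over the positive definite even matrices that border a Gram matrix of $\mathsf D_n$ with last diagonal entry $2$. These correspond to the vectors of norm less than $2$ in $\mathsf D_n^\vee$, which are $0$ and the $\pm e_i$. The first gives a lattice of determinant $8$, and the others give $\mathsf D_{n+1}$. By \eqref{eq:kohnen},
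\[
a_F(\mathsf D_n)=c(8)+2n\,a_{G_{n+1}}(\mathsf D_{n+1})\equiv c(8)\not\equiv0\pmod n.
\]
So $F\neq0$, and Proposition~\ref{prop:trace} applies.

For $n=12$ take $F=G_{12}$ and $T=\mathsf D_{12}$. Then $a_F(T)\equiv-56\pmod{32}$, so $a_F(T)\neq0$, as was first shown in \cite{BFW}. No positive definite even lattice of rank $12$ has determinant less than $4$, since the determinant is $0$ or $1$ modulo $4$ and is not $1$. Modulo an odd prime, $T$ is nondegenerate of rank $12$ with square discriminant, hence split. Modulo $2$ it vanishes on the six-dimensional space spanned by $2e_1$ and the vectors $e_1+e_2+e_{2i+1}+e_{2i+2}$ for $1\leq i\leq5$. Thus Proposition~\ref{prop:trace} applies again.
\end{proof}

\subsection{Fourier series and automorphy}\label{subsec:series}

Now let $A=E$ or $B$ and $n\geq2$, with the notation of Section~\ref{sec:local}. If $\epsilon=1$, let $h$ be the discriminant form $\Delta$, of weight $r=12$. Otherwise let $h$ be the newform of weight $r=c_E+1$ from Theorem~\ref{thm:newform}. The weight $\ell$ in Table~\ref{tab} is determined by
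\[
\delta\ell=r+\rho-1.
\]
The level of $h$ is the conductor of its character $\epsilon$. So the local components of its automorphic representation are the principal series
\begin{equation}\label{eq:local}
\pi_{h,p}=\lambda_p\times\lambda_p^{-1}\epsilon_p
\end{equation}
with $\lambda_p$ unramified \cite[Proposition 2.8]{LW}. The $\lambda_p$ are unitary, by Deligne's bound at the primes not dividing the level and by the equality $|a_h(p)|=p^{(r-1)/2}$ at the others. Let $\lambda=\prod_p\lambda_p$, a character of $\Af^\times$, and put $C(t)=\lambda(t)^{-1}t^{(r-1)/2}$ for $t\in\Q_{>0}$.

At good primes, divide $W_T$ by $b_p$ and $w_t$ by $w_1(v^0)$, and rescale $\beta_S$ so that \eqref{eq:FJ} still holds. For rational $T$, $t$, and $S$ we then have $W_T(f^0)=w_t(v^0)=1$ and $\beta_Sf^0=v^0\otimes\varphi^0$ at almost all primes. So these maps are defined on the restricted tensor products $I=\bigotimes_p'I_n(\lambda_p)$ and $\bigotimes_p'I_p^\circ$, and they satisfy \eqref{eq:FJ} there.

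By \eqref{eq:local}, $\bigotimes_p'I_p^\circ$ is the restriction of $\bigotimes_p'\pi_{h,p}$ to $\SL_2(\Af)$. Each vector $v$ in it therefore gives an elliptic cusp form $h_v$. Its Whittaker expansion \cite{JL} and its automorphy read
\begin{equation}\label{eq:hv}
h_v(\tau)=\sum_{t\in\Q_{>0}}C(t)w_t(v)e(t\tau),\qquad
h_{\gamma v}(\gamma\tau)=(c\tau+d)^rh_v(\tau)
\end{equation}
for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Q)$. Indeed, the $t$th coefficient is $t^{r/2}$ times the value of the finite Whittaker function at $\diag(t,1)$, and this value is $\lambda(t)^{-1}t^{-1/2}w_t(v)$.

For $f\in I$ we define the analogous series, summed over the positive definite $T\in V(\Q)$:
\[
F_f(z)=\sum_{T>0}C(\det T)\,W_T(f)\,e(\langle T,z\rangle).
\]

\begin{prop}\label{prop:automorphy}
The series $F_f$ converges on $\HH$, and $F_{\gamma f}(\gamma z)=\JJ_\ell(\gamma,z)F_f(z)$ for all $\gamma\in H(\Q)$. If an arithmetic subgroup $\Gamma$ fixes $f$, then $F_f\in S_\ell(\Gamma)$.
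\end{prop}

\begin{proof}
For convergence we may take $f=\bigotimes f_p$. Only the $T$ in some lattice contribute. Outside a fixed finite set of primes, the factor of $W_T(f)$ at $p$ is $1$ if $p\nmid\det T$. Otherwise its absolute value is at most $2^n|p\det T|_p^{-\dim V}\leq|\det T|_p^{-n-2\dim V}$ by Lemma~\ref{lem:jacquet}(2). The same lemma bounds the remaining factors. So the coefficients grow polynomially, and the series converges absolutely and locally uniformly.

By the Bruhat decomposition, $H(\Q)$ is generated by $P(\Q)$ and $\SL_2(\Q)$. For $\gamma\in P(\Q)$ the transformation law follows from \eqref{eq:P}, since
\[
\JJ_\ell(\mm(a)\nn(x),z)=\Nm(a)^{-\delta\ell/2}=C(\Nm a)^{-1}\lambda(\Nm a)^{-1}\Nm(a)^{-\rho/2}.
\]
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Q)$. Write $z=[z',u,\tau]$ and $j=c\tau+d$, and extend $*$ linearly over $\C$. Then
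\[
\gamma z=[z'-cuu^*/j,\ u/j,\ \gamma\tau],\qquad\JJ_\ell(\gamma,z)=j^{\delta\ell}.
\]
Each $T>0$ is uniquely of the form $T(S,\xi,t)$ with $S>0$ and $t>0$. Fix $S$ and write $\beta_Sf=\sum v_i\otimes\varphi_i$. By \eqref{eq:pair} and \eqref{eq:FJ}, the terms of $F_f$ with this $S$ add up to
\begin{equation}\label{eq:term}
C(\det S)\,e(\langle S,z'\rangle)\sum_ih_{v_i}(\tau)\theta_{\varphi_i}(\tau,u),\qquad
\theta_\varphi(\tau,u)=\sum_{\xi\in A^{n-1}}\varphi(\xi)e\bigl(S[\xi]\tau+(\xi,u)\bigr).
\end{equation}
Poisson summation gives the usual theta transformation formula \cite{Wei}
\[
\theta_{\Omega(\gamma)\varphi}(\gamma\tau,u/j)=j^{\rho-1}e(cS[u]/j)\,\theta_\varphi(\tau,u).
\]
We have $\langle S,uu^*\rangle=S[u]$, and $\beta_S$ is equivariant. So by \eqref{eq:hv}, replacing $(f,z)$ by $(\gamma f,\gamma z)$ multiplies the sum in \eqref{eq:term} by $j^{r+\rho-1}=j^{\delta\ell}$. This proves the transformation law.

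In particular every rational translate $F_f|\gamma=F_{\gamma^{-1}f}$ has a Fourier expansion supported on positive definite matrices. Hence $F_f$ is a cusp form if $\Gamma$ fixes $f$.
\end{proof}

\subsection{Fixed vectors and nonvanishing}\label{subsec:nonvanishing}

A \emph{self twist} of a newform $h$ is a nontrivial primitive Dirichlet character $\eta$ with $\pi_h\otimes\eta\simeq\pi_h$. When \eqref{eq:local} holds, $\eta_p$ must restrict to $1$ or to $\epsilon_p$ on $\Z_p^\times$. So $\Delta$ has no self twist, and our form $h$ has none in any case.

\begin{lem}\label{lem:progression}
Every invertible residue class $m_0\bmod M$ contains a positive integer $m$ with $a_h(m)\neq0$.
\end{lem}

\begin{proof}
Let $\eta$ run over the characters modulo $M$. By strong multiplicity one, the twists $\sum\eta(m)a_h(m)e(m\tau)$ are Hecke eigenforms with distinct systems of eigenvalues. They are therefore linearly independent. Their linear combination with coefficients $\overline{\eta(m_0)}$ is nonzero, and it is supported on the given class.
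\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms} for $A=E,B$]
Choose compact open subgroups $K_p\supset\Gamma$ and a finite set $\Sigma$ such that every $p\notin\Sigma$ is good and has $K_p=K_p^0$. Put $f_p=f^0$ for $p\notin\Sigma$. For $p\in\Sigma$ we follow \cite[Lemma 2.1]{HM} and let $f_p\in I_n(\lambda_p)$ equal $1$ on $K_p$ and vanish outside $P(\Q_p)K_p$. This is well defined because the inducing character is trivial on compact subgroups. Then $\Gamma$ fixes $f=\bigotimes f_p$. By Proposition~\ref{prop:automorphy} it suffices to find $T>0$ with $W_T(f)\neq0$.

For $p\in\Sigma$, Lemma~\ref{lem:jacquet} gives a nonempty open set of $T\in V(\Q_p)$ with $W_T(f_p)\neq0$. The matrices $a^*\diag(t_1,\dots,t_n)a$ with $a$ upper triangular unipotent are dense in $V(\Q_p)$, and $\OO[1/\Sigma]$ is dense in $\prod_{p\in\Sigma}A_p$. So there are an upper triangular unipotent $a$ over $\OO[1/\Sigma]$ and positive units $s_i$ of $\Z[1/\Sigma]$ such that
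\[
T=a^*\diag(s_1m_1,\dots,s_nm_n)\,a
\]
lies in all these open sets whenever the integers $m_i$ lie in certain invertible classes modulo a power of $\prod_{p\in\Sigma}p$. Applying Lemma~\ref{lem:progression} successively, choose the $m_i$ positive and pairwise coprime with $a_h(m_i)\neq0$.

Let $p\notin\Sigma$ and $\nu=\val_p(m_1\cdots m_n)$. Then $T$ is equivalent under $\GL_n(\OO_p)$ to $\diag(1,\dots,1,p^\nu)$. By \eqref{eq:unram} and \eqref{eq:local}, the factor $W_T(f_p)$ is a nonzero multiple of $a_h(p^\nu)$. This coefficient is nonzero because $a_h$ is multiplicative. Hence $W_T(f)\neq0$.
\end{proof}

\section{Pluricanonical forms and Kodaira dimension}

\subsection{Elements of finite order}

Let $s$ have finite order and fix a point of $\HH$. If its eigenvalues on the tangent space are $e(\alpha_i)$ with $0\leq\alpha_i<1$, put $\age(s)=\sum\alpha_i$.

\begin{lem}\label{lem:age}
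Suppose that $A=\Q$ and $n\geq12$, or that $A\in\{E,B\}$ and $n\geq6$, or that $A=E$, $n=4$, and $D\neq3$. Then every noncentral $s\in H(\Q)$ of finite order has $\age(s)\geq1$ at each of its fixed points.
\end{lem}

\begin{proof}
Let $\|e(\alpha)\|$ be the distance from $\alpha$ to $\Z$. A root of unity of order $m>1$ has a Galois conjugate $x$ with $\|x\|\geq\frac16$, and even one with $\|x\|\geq\frac14$ if $m\neq6$. To see this, take $x=e(a/m)$ with $a$ prime to $m$ and nearest to $m/2$.

Assume that $\age(s)<1$, and suppose that the tangent eigenvalues, counted with multiplicity, include an array $(x_iy_j)$ indexed by $i,j\in\Z/k\Z$. The ratio $x_i/x_{i'}$ is a quotient of two entries in $k$ disjoint ways. The product $x_iy_j$ is an entry, and it also equals $(x_iy_{j+a})(x_{i+a}y_j)/(x_{i+a}y_{j+a})$ for each $a\neq0$. These $k$ expressions again use disjoint sets of entries. The triangle inequality gives
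\begin{equation}\label{eq:small}
\|x_i/x_{i'}\|,\ \|y_j/y_{j'}\|,\ \|x_iy_j\|\ \leq\ \age(s)/k\ <\ 1/k.
\end{equation}

Let $A=\Q$ or $B$. The reduced characteristic polynomial of $s$ is rational. Its roots can be written as $x_1^{\pm1},\dots,x_m^{\pm1}$, with $m=n$ or $2n$, in such a way that the $x_ix_j$ for $i<j$ are among the tangent eigenvalues. As $m\geq12$, we can apply \eqref{eq:small} to any two disjoint sets of six indices. Thus all products $x$ of two of the $2m$ roots satisfy $\|x\|<\frac16$. The set of these products is Galois stable, so they all equal $1$, and $s=\pm1$.

Let $A=E$. The eigenvalues of $s$ can be written as $x_1,\dots,x_n,y_1^{-1},\dots,y_n^{-1}$, with tangent eigenvalues $x_iy_j$. The set of ratios of eigenvalues of $s$ is stable under $\Gal(\overline\Q/E)$ and under complex conjugation, hence under $\Gal(\overline\Q/\Q)$. If $n\geq6$, then \eqref{eq:small} shows that $s$ is scalar. If $n=4$, it shows that all ratios lie in $\{1,e(\pm\frac16)\}$, so a nonscalar $s$ has exactly two eigenvalues. Since $D\neq3$, some element of $\Gal(\overline\Q/E)$ inverts $e(\frac16)$. It must interchange the two eigenvalues, so each has multiplicity four. If $a$ of the $x_i$ equal the first one, then $a^2+(4-a)^2\geq8$ tangent eigenvalues equal $e(\pm\frac16)$. This contradicts $\age(s)<1$.
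\end{proof}

\subsection{Extension of forms and the proof of Theorem~\ref{thm:main}}

The roots of unity in the center of $A$ act trivially on $\HH$, so we may assume that $\Gamma$ contains them. Let $X^\circ\subset X_\Gamma$ be the Zariski open set over which $\HH\to X_\Gamma$ is unramified. Let $Y$ be a smooth projective compactification of $X^\circ$ whose boundary is a divisor.

\begin{prop}\label{prop:extension}
Let $A$ and $n$ be as in Lemma~\ref{lem:age}. If $F\in S_\ell(\Gamma)$ with $\ell<\kcan$ and $G\in S_{m(\kcan-\ell)}(\Gamma)$, then the pluricanonical form $F^mG\,\omega^{\otimes m}$ on $X^\circ$ extends holomorphically to $Y$.
\end{prop}

\begin{proof}
It suffices to work near a general point of a boundary component. Take coordinates $(t,w)$ there in which the boundary is $t=0$, and put $t=e(\sigma)$. Lift the inclusion into $X^\circ$ to a map $z(\sigma,w)\in\HH$, so that $z(\sigma+1,w)=\gamma z(\sigma,w)$ for some $\gamma\in\Gamma$.

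The domain $\HH$ parametrizes the polarized Hodge structures of weight one on $A^{2n}$ that are compatible with $A$, so $z$ is a period map. We use two results from \cite[Lemma 4.5, Theorems 4.12 and 6.1]{Sch}. By the monodromy theorem, the Jordan decomposition $\gamma=s\exp\mathcal N$ in $H(\Q)$ has $s$ of finite order $k$ and $\mathcal N^2=0$. By the nilpotent orbit theorem, $\Psi=\exp(-\sigma\mathcal N)z$, viewed as a map to the compact dual in the variables $u=e(\sigma/k)$ and $w$, extends holomorphically across $u=0$, and $\exp(\sigma\mathcal N)\Psi(0,0)\in\HH$ for large $\operatorname{Im}\sigma$. After rescaling $t$ we may assume that $\Psi(0,0)\in\HH$.

The image of $\mathcal N$ is a totally isotropic subspace of $A^{2n}$. By Witt's theorem we may conjugate all the data in $H(\Q)$ so that $\exp\mathcal N=\nn(b)$. Near $u=0$, $w=0$ we then have
\[
z=\sigma b+\Psi(u,w),\qquad\Psi(e(1/k)u,w)=s\Psi(u,w),
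\]
and $b$ is positive semidefinite because $\operatorname{Im}z>0$. A cusp form is bounded by a negative power of $\det\operatorname{Im}z$. Hence $F(z)$ and $G(z)$ remain bounded as $t\to0$, and $F(z)\to0$ if $b\neq0$.

The pullback of $\omega$ is a constant multiple of $t^{-1}\mathcal D\,dt\wedge dw$, where $\mathcal D(u,w)$ is the determinant with columns $b+\partial_\sigma\Psi$ and $\partial_{w_j}\Psi$. By Riemann's extension theorem it remains to show that $F(z)\mathcal D=O(t)$.

Suppose that $s$ is not central. The constant vector field $b$ is $s$-invariant, since $s$ commutes with $\mathcal N$. So each column $v$, viewed as a vector field along $\Psi$, satisfies $v(e(1/k)u,w)=s_*v(u,w)$. Take local coordinates at $\Psi(0,0)$ in which $s=\diag(e(\alpha_i))$ with $0\leq\alpha_i<1$. This multiplies $\mathcal D$ by a unit. The $i$th entry of every column is now divisible by $u^{k\alpha_i}$. Thus $\mathcal D=O(|t|^{\age(s)})=O(t)$ by Lemma~\ref{lem:age}.

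If $s$ is central, then $s\in\Gamma$, so we may assume that $s=1$ and $u=t$. If $b=0$, the first column of $\mathcal D$ is divisible by $t$. If $b\neq0$, then $F(z)$ is a single-valued holomorphic function of $(t,w)$, because $\nn(b)\in\Gamma$. It tends to zero with $t$, so it is $O(t)$.
\end{proof}

\begin{cor}\label{cor:main}
Let $(A,n,\ell)$ appear in Table~\ref{tab} and let $\Gamma\subset H(\Q)$ be arithmetic. Then $X_\Gamma$ is of general type if $\ell<\kcan$, and $p_g(X_\Gamma)\geq1$ if $\ell=\kcan$. Consequently Theorem~\ref{thm:main} holds.
\end{cor}

\begin{proof}
Take $0\neq F\in S_\ell(\Gamma)$ from Theorem~\ref{thm:forms}. The entries of the table with $\ell<\kcan$ are exactly the cases of general type in Theorem~\ref{thm:main}, and Lemma~\ref{lem:age} covers all of them. Proposition~\ref{prop:extension} gives $h^0(Y,mK_Y)\geq\dim S_{m(\kcan-\ell)}(\Gamma)$. The automorphic line bundle is ample on the Baily--Borel compactification \cite{BB}, so this dimension grows like $m^{\dim Y}$ for sufficiently divisible $m$.

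The entries with $\ell=\kcan$ are the remaining cases of Theorem~\ref{thm:main}. Here $F\omega$ is a holomorphic form of top degree on $X^\circ$. It is square integrable because $F$ is cuspidal, so it extends holomorphically to $Y$ (compare \cite{Fre}).
\end{proof}

\appendix
\section{Newforms without self twist}

\begin{thm}\label{thm:newform}
For $r=c_E+1$, some newform in $S_r(\Gamma_0(D),\chi_E)$ has no self twist.
\end{thm}

\subsection{A theta series}

Let $t$ be the number of primes dividing $D$, and let $\mathcal G$ be the group of order $2^t$ generated by the $p$-primary components of the Dirichlet character $\chi_E$. The condition on coefficients in the next lemma is the one that appears in Krieg's work on the Hermitian Maass space \cite{Kri}.

\begin{lem}\label{lem:theta}
For $r=3,5,7,9$ there is a form $\Theta_r\in M_r(\Gamma_0(D),\chi_E)$ with constant term $1$ and coefficients $a(m)\in D^{-1}\Z$ such that
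\begin{equation}\label{eq:twist}
\eta(m)a(m)=\eta(-1)a(m)\qquad\text{for }\eta\in\mathcal G\text{ and }(m,D)=1.
\end{equation}
For $r=3$ the coefficients with $m>0$ are even integers.
\end{lem}

\begin{proof}
Twice the norm form of $\OO_E$ is $x^2+(x+y)^2+\frac{D-1}2y^2$ or $x^2+x^2+\frac D2y^2$. By the four squares theorem, the even lattice $\OO_E$ embeds in $\mathsf D_6\subset\mathsf E_8$. The embedding is primitive because $-D$ is fundamental. Let $M$ be the orthogonal complement, and put $Q(y)=(y,y)/2$. The discriminant form of $M$ is the negative of that of $\OO_E$, whose dual is $\OO_E/\sqrt{-D}$. So for $y\in M^\vee$ the number $DQ(y)$ is an integer congruent modulo $D$ to the negative of a norm from $\OO_E$. The characters in $\mathcal G$ are trivial on norms prime to $D$. Hence $\Theta_3=\sum_{y\in M^\vee}e(DQ(y)\tau)$, the theta series of an even lattice of rank $6$, determinant $D^5$, and level $D$, has the required properties. For the other weights take
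\[
\Theta_5=\mathcal E_2(D\tau)\Theta_3-\frac4{2\pi\sqrt{-1}\,D}\,\frac{d\Theta_3}{d\tau},\qquad
\Theta_7=\mathcal E_4(D\tau)\Theta_3,\qquad\Theta_9=\mathcal E_6(D\tau)\Theta_3.
\]
The first is modular because it is a combination of the Serre derivative of $\Theta_3$ and the product $(D\mathcal E_2(D\tau)-\mathcal E_2(\tau))\Theta_3$. All three are supported on the same classes modulo $D$ as $\Theta_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:newform}}

Put $L=L(1-r,\chi_E)$. Since $\chi_E$ is primitive, $M_r(\Gamma_0(D),\chi_E)$ has a basis consisting of the newforms and of Eisenstein series $g_\eta$ indexed by $\eta\in\mathcal G$ \cite[Sections 4.5 and 5.8]{DS}. For $(m,D)=1$, the $m$th coefficient of $g_\eta$ is $\eta(m)\sum_{d\mid m}\chi_E(d)d^{r-1}$. The constant term of $g_\eta$ is $L/2$ for $\eta=1$ and zero otherwise.

Expand $\Theta_r=\sum c_gg$ in this basis. The basis elements have distinct systems of Hecke eigenvalues away from $D$, and distinct systems are linearly independent. So \eqref{eq:twist} gives $c_{g'}=\eta(-1)c_g$ whenever the eigenvalues of $g'$ are those of $g$ twisted by $\eta\in\mathcal G$. In particular $c_{g_\eta}=2\eta(-1)/L$.

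Suppose that every newform $g$ has a self twist $\eta$. Then $\eta\in\mathcal G$ by the first paragraph of Section~\ref{subsec:nonvanishing}. Moreover $\eta(-1)=-1$, since a self twist in weight at least two is the character of an imaginary quadratic field \cite[Theorem 4.5]{Rib}. Hence $c_g=0$, and $\Theta_r$ is an Eisenstein series. For every prime $q\nmid D$ such that $-q$ is a square modulo $D$ we obtain
\begin{equation}\label{eq:eis}
a_{\Theta_r}(q)=2^{t+1}(1-q^{r-1})/L.
\end{equation}
We show that this contradicts the integrality in Lemma~\ref{lem:theta}. The values of $L$ below are given by the formula $L=-r^{-1}D^{r-1}\sum_{a=1}^D\chi_E(a)B_r(a/D)$, where $B_r$ is the Bernoulli polynomial.

For the eight fields with $r>3$ we have
\[
\begin{array}{c|cccccccc}
D&3&4&7&8&11&15&20&23\\ \hline
|L|&1618/27&61/2&1168&57&2550/11&992&3522&6816\\
p&809&61&73&19&17&31&587&71
\end{array}
\]
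In each case $p$ is a prime that divides the numerator of $L$, exceeds $r$, and does not divide $2D$. By Dirichlet's theorem there is a prime $q\equiv-1\pmod D$ that is a primitive root modulo $p$. Then $p$ divides the denominator of \eqref{eq:eis}, a contradiction.

Let $r=3$. Then $2^t(q^2-1)/L$ is an integer for every $q$ as above. Modulo a power of a prime $p$, the prime $q$ can be any unit if $p\nmid D$, and the negative of any unit square if $p\mid D$. On $\Z_p^\times$ the values of $x^2-1$ generate $24\Z_p$, and those of $x^4-1$ generate $240\Z_p$. So the greatest common divisor of the numbers $q^2-1$ divides $24\gcd(10,D)$, and
\begin{equation}\label{eq:divides}
24\cdot2^t\gcd(10,D)/L\in\Z.
\end{equation}
By the functional equation, $|L|=D^{5/2}L(3,\chi_E)/(2\pi^3)>D^{5/2}/(2\pi^3\zeta(3))>D^{5/2}/75$. Thus
\[
\prod_{p^a\parallel D}\frac{p^{5a/2}}{2\gcd(10,p)}<1800.
\]
For $p^a=3,4,5,7,8,11,13$ the factors are at least $7.7$, $8$, $5.5$, $64$, $45$, $200$, $304$. They exceed $595$ for $p\geq17$ and $1800$ for $p\geq29$. Apart from the eight fields above, this leaves only $D=19,24,35,40,55$, where $|L|=22,46,108,158,400$. In these cases \eqref{eq:divides} would force $L$ to divide $960$, and it does not. \qed

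\end{document}
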